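\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}
\title{A short proof of Nomura's reduction theorems\\ for monomial CM-extensions}
\author{Claude}
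\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Galois CM-extension with monomial Galois group, Nomura's theorems reduce the weak
non-abelian Brumer and Brumer--Stark conjectures to abelian subextensions. We deduce both theorems
from one identity in the group ring, which is the trace of the formula for an induced character.
The argument works over $\Z$ and over every $\Z_p$, including $\Z_2$, and the set $S$ may omit
ramified places. It assumes only the weak conjectures, for one cyclic subextension per odd
irreducible character.
\end{abstract}

\section{Introduction}
Consider a Galois CM-extension $K/k$ with group $G$. The values at $s=0$ of its Artin
$L$-functions, with the Euler factors in a finite set $S$ removed, make up a Stickelberger element
$\theta_S$ in the center of $\Q[G]$. Suppose for the moment that $G$ is abelian and that $S$
includes the infinite and the ramified places. By Cassou-Nogu\`es \cite{Ca} and Deligne--Ribet
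\cite{DR},
\begin{equation}\label{eq:DR}
 \Ann_{\Z[G]}(\mu(K))\,\theta_S\subset\Z[G].
\end{equation}
Brumer's conjecture says that this ideal kills the class group $Cl(K)$. With $w=|\mu(K)|$, the
Brumer--Stark conjecture says that every ideal $\fa^{w\theta_S}$ has a generator $\beta$, of
absolute value $1$ at all infinite places, for which $K(\beta^{1/w})/k$ is abelian \cite{Ta}.

Nickel \cite{Ni11} extended both conjectures to arbitrary $G$. He also introduced weak versions,
in which $\theta_S$ is multiplied by the central conductor of a maximal order; we recall them in
\S\ref{sec:conj}. An annihilation theorem of this kind had been obtained by Burns and Johnston
\cite{BJ} from cases of the strong Stark conjecture. Nomura \cite{No} proposed a direct reduction to
the abelian case when $G$ is \emph{monomial}, meaning that every irreducible character is induced
from a linear character of a subgroup, and Roblot \cite{Ro} applied his method to a related
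conjecture. Since then the abelian conjectures have been proved, away from $2$ by Dasgupta and
Kakde \cite{DK} and in full by Dasgupta, Kakde, Silliman and Wang \cite{DKSW}. From \cite{DK},
Nickel \cite{Ni21} deduced the weak conjectures away from $2$ for every $G$, again through the
strong Stark conjecture.

Our purpose is to give a short proof of the main theorems of \cite{No} (Theorems 1.5 and 1.6, made
precise as Theorems 4.1 and 4.2; numbers refer to the arXiv version). It uses none of these later
results.

\begin{thm}\label{thm:B0}
Suppose that $G$ is monomial and that the finite set $S$ includes the infinite places of $k$. The
weak Brumer conjecture for $K/k$ and $S$ follows from the weak Brumer conjecture, and a fortiori
from Brumer's conjecture, for the cyclic subextensions listed in \eqref{eq:list}. The same is true
of the $p$-parts, for every prime $p$.
\end{thm}

\begin{thm}\label{thm:BS0}
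For the same $G$ and $S$, the weak Brumer--Stark conjecture for $K/k$ and $S$ follows from the weak
Brumer--Stark conjecture, and a fortiori from the Brumer--Stark conjecture, for the subextensions
\eqref{eq:list}. Again the same is true of the $p$-parts, for every prime $p$.
\end{thm}

Here is the idea. Let $\chi=\Ind_H^G\phi$. In \cite{No} the idempotent of $\chi$ is split into
idempotents of $H$, these are regrouped into Galois orbits, and the resulting sums are followed
through each conjecture separately. We instead write the $\chi$-part of a proposed annihilator as
\[
 \sum_{t\in G/H}t\,y\,\Norm_{\ker\phi}\,t^{-1},
\]
where $y$ is a single annihilator for the cyclic extension cut out by $\phi$. Each summand visibly
sends every ideal of $K$ to a principal ideal, and this proves Theorem \ref{thm:B0}. The weak
Brumer--Stark conjecture is itself equivalent to an annihilation statement
(Proposition \ref{prop:ann}), so the same formula proves Theorem \ref{thm:BS0}.

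\begin{rem}
(1) The splitting of the idempotent in \cite[Lemma 2.1]{No} is valid when $H$ is normal, as it is
in all the applications made there, but it can fail otherwise (\S\ref{sec:S4}). The formula above
holds for every $H$.

(2) The plan of working one character at a time is Nomura's, and so is the comparison of
$L$-values that we reprove as Lemma \ref{lem:values} (see \cite[Lemma 4.4]{No}, and
\cite[Theorem 1.2]{Ni16} for a related integrality theorem). The elements $[a,\chi]$ of
\S\ref{sec:rings} occur in \cite[Theorem 1.2]{BJ}. Proposition \ref{prop:ann} is modelled on the
$T$-modified form of the abelian conjecture \cite{Ta,Gr} and on Nickel's sufficient condition at
odd primes \cite[Proposition 3.9]{Ni11}. Its step (b) uses the generalized adjoint of \cite{JN}.
\end{rem}

\section*{Notations}
We write $\zeta(A)$ for the center of a ring $A$, $\mu(K)$ for the group of roots of unity of $K$,
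and $\Norm_U$ for the sum of the elements of a finite group $U$. Groups act on the left, even in
exponential notation: $(\gamma^{\lambda})^{\nu}=\gamma^{\nu\lambda}$.

Throughout, $R$ is $\Z$ or $\Z_p$ and $F$ is its field of fractions. If $R=\Z_p$, we view algebraic
numbers in $\overline{\Q}_p$ through a fixed embedding. Let $E$ be the field generated over $F$ by
the $|G|$-th roots of unity, $\cO$ its ring of integers, and $\fD^{-1}$ the inverse different of
$E/F$.

\section{Preliminaries}
\subsection{Group rings and conductors}\label{sec:rings}
Let $\Gamma$ be a subquotient of $G$ and let $\Lambda'\supset R[\Gamma]$ be a maximal $R$-order in
$F[\Gamma]$. An element $c\in\zeta(F[\Gamma])$ acts on the representation $V_\psi$ with character
$\psi\in\Irr\Gamma$ by a scalar $c(\psi)\in E$. It belongs to $\zeta(\Lambda')$ exactly when all
$c(\psi)$ lie in $\cO$. For $a\in E$ put
\[
 [a,\psi]:=\sum_{g\in\Gamma}\Tr_{E/F}\bigl(a\,\psi(g^{-1})\bigr)\,g\ \in\ \zeta(F[\Gamma]).
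\]
This is the coefficientwise trace of $a\sum_g\psi(g^{-1})g$, a multiple of the central idempotent
$e_\psi$. Since $c$ has coefficients in $F$ and $ce_\psi=c(\psi)e_\psi$, we have
\begin{equation}\label{eq:scalar}
 c\,[a,\psi]=[c(\psi)a,\psi].
\end{equation}

The \emph{central conductor} is the ideal
$\fF(\Gamma):=\{x\in\zeta(\Lambda')\mid x\Lambda'\subset R[\Gamma]\}$ of $\zeta(\Lambda')$.
Jacobinski's formula \cite[Theorem 27.13]{CR} states that
$\fF(\Gamma)=\bigoplus_\psi\frac{|\Gamma|}{\psi(1)}\fD^{-1}(F(\psi)/F)$, the sum being taken over
$\Irr\Gamma$ up to Galois conjugacy over $F$. In other words, $\fF(\Gamma)$ is additively generated
by the elements
\begin{equation}\label{eq:jac}
 \sum_{g\in\Gamma}\Tr_{F(\psi)/F}\bigl(b\,\psi(g^{-1})\bigr)\,g,
 \qquad \psi\in\Irr\Gamma,\quad b\in\fD^{-1}(F(\psi)/F).
\end{equation}
The first lemma lets us use the one field $E$ for all groups and characters.

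\begin{lem}\label{lem:gen}
The elements $[a,\psi]$ with $a\in\fD^{-1}$ and $\psi\in\Irr\Gamma$ lie in $\fF(\Gamma)$ and
generate it additively.
\end{lem}
\begin{proof}
The element $[a,\psi]$ is \eqref{eq:jac} with $b=\Tr_{E/F(\psi)}a$. So we must show that the
fractional ideal $\fb=\Tr_{E/F(\psi)}\fD^{-1}$ is $\fD^{-1}(F(\psi)/F)$. For $v\in F(\psi)$, the set
$\Tr_{F(\psi)/F}(v\fb)=\Tr_{E/F}(v\fD^{-1})$ is contained in $R$ if and only if $v\in\cO$. Thus
the trace dual of $\fb$ is the ring of integers of $F(\psi)$, as required.
\end{proof}

\begin{lem}\label{lem:ind}
Let $\chi\in\Irr G$ be induced from a linear character $\phi$ of a subgroup $H$, and let $\phi'$ be
the corresponding character of $H/\ker\phi$. For all $a\in E$,
\[
 [a,\chi]=\sum_{t\in G/H}t\,[a,\phi']\,\Norm_{\ker\phi}\,t^{-1}.
\]
\end{lem}
\begin{proof}
The product $[a,\phi']\Norm_{\ker\phi}$, formed with any lift of $[a,\phi']$ to $F[H]$, equals
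$[a,\phi]$. Extend $\phi$ by zero to $G$. The coefficient of $g$ on the right is then
$\Tr_{E/F}\bigl(a\sum_t\phi(t^{-1}g^{-1}t)\bigr)=\Tr_{E/F}(a\chi(g^{-1}))$.
\end{proof}

\subsection{Stickelberger elements}\label{sec:stick}
Let $j\in G$ be complex conjugation, a central element, and call $\chi\in\Irr G$ \emph{odd} if
$\chi(j)=-\chi(1)$. For a finite set $S$ of places of $k$ including the infinite ones, put
\[
 \theta_S:=\sum_{\chi\text{ odd}}L_S(0,\overline{\chi})\,e_\chi .
\]
It lies in $\zeta(\Q[G])$ by Siegel's theorem (see \cite[Ch.~III, \S1]{Ta}). The $L$-values of the
other characters vanish, except for the trivial character when $k=\Q$ and $|S|=1$; that term is
also left out in \cite{No}.

For a finite set $T$ of primes of $k$, let $K_T^\times$ be the group of elements of $K^\times$
congruent to $1$ modulo every prime above $T$. We call $T$ \emph{admissible} if its primes are
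unramified in $K$ and outside $S$, and $K_T^\times$ is torsion-free. This is the condition
$Hyp(S\cup S_{ram},T)$ of \cite{No}, and it forces $T\neq\emptyset$. With $\nr$ the reduced norm of
$\Q[G]$, set
\[
 \delta_T:=\prod_{\fp\in T}\nr(d_\fP),\qquad d_\fP:=1-N\fp\cdot\Fr_\fP^{-1},\qquad
 \omega:=\nr(|\mu(K)|).
\]
Here $\Fr_\fP$ is a Frobenius element at a prime $\fP$ above $\fp$, and $\nr(d_\fP)$ depends only
on $\fp$. The definition of a Frobenius element gives
\begin{equation}\label{eq:frob}
 \gamma^{d_\fP}\equiv1\pmod{\fP}\qquad\text{whenever $\gamma$ is a unit at $\fP$.}
\end{equation}
We use a common notation for the elements occurring in the two conjectures:
\[
 \eta_T:=\delta_T\theta_S\quad(T\text{ admissible}),\qquad \eta_\emptyset:=\omega\theta_S .
\]
If $G$ is abelian and $T$ is admissible, \eqref{eq:frob} shows that $\delta_T$ maps $\mu(K)$ into
$\mu(K)\cap K_T^\times=1$. If moreover $S$ includes the ramified places, then $\eta_T$ and
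$\eta_\emptyset$ lie in $\Z[G]$ by \eqref{eq:DR}.

\section{Statements of the weak conjectures}\label{sec:conj}
We state each conjecture over $R$. The case $R=\Z$ is the conjecture itself and the case $R=\Z_p$
is its $p$-part. So that exponents in $R[G]$ make sense, \emph{groups of ideals, of ideal classes
and of field elements are from now on tensored with $R$}, without change of notation. As $R$ is
flat over $\Z$, this preserves kernels, finite intersections and torsion-freeness.

\begin{conj}[$B_w(K/k,S)$]
For every admissible $T$, the element $\eta_T$ lies in $\zeta(\Lambda')$ and $\fF(G)\eta_T$
annihilates $Cl(K)$.
\end{conj}

The usual statement, about the $\zeta(R[G])$-span of the $\eta_T$, is the same by linearity.

An \emph{anti-unit} is an $\alpha\in K^\times$ with $\alpha^{1+j}=1$. Let $S_\alpha$ be the set of
primes of $k$ below those occurring in the ideal $(\alpha)$.\footnote{In \cite{No} this set is
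described as the primes dividing $N_{K/k}\alpha$. That must be read prime by prime, as here, since
the norm of an anti-unit is $1$.} Put $\omega_R:=\nr(|R\otimes\mu(K)|)$. Then $\omega=u\omega_R$
with $u$ a unit of $\zeta(\Lambda')$, and $u=1$ if $R=\Z$.

\begin{conj}[$BS_w(K/k,S)$]
The element $\eta_\emptyset$ lies in $\zeta(\Lambda')$. For every fractional ideal $\fa$ of $K$
and every $x\in\fF(G)$, the ideal $\fa^{x\eta_\emptyset}$ is generated by an anti-unit $\alpha$ with
the following property: for each admissible $T$ disjoint from $S_\alpha$, there is an
$S_\alpha$-unit $\alpha_T\in K_T^\times$ such that
\begin{equation}\label{eq:stark}
 \alpha^{z\delta_T}=\alpha_T^{z\omega_R}\qquad\text{for all }z\in\fF(G).
\end{equation}
\end{conj}

We now give the second conjecture the shape of the first. For $T$ admissible or empty, let
$I_T(K)$ be the group of fractional ideals prime to $T$, let $U_T(K)$ be the group of anti-units in
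$K_T^\times$, and put
\[
 C_T(K):=I_T(K)\big/\{(\alpha)\mid\alpha\in U_T(K)\}.
\]

\begin{prop}\label{prop:ann}
Suppose that $\eta_T\in\zeta(\Lambda')$ for every $T$ that is admissible or empty. Then
$BS_w(K/k,S)$ holds if and only if $\fF(G)\eta_T$ annihilates $C_T(K)$ for every such $T$.
\end{prop}
\begin{proof}
As $\fF(G)$ spans $\zeta(F[G])$ over $F$, we can choose $z_0\in\fF(G)$ such that $z_0\omega_R$ is a
positive integer $m$. For $z=z_0$, equation \eqref{eq:stark} reads
\begin{equation}\label{eq:m}
 \alpha_T^m=\alpha^{z_0\delta_T}.
\end{equation}

Assume $BS_w(K/k,S)$. The claim for $T=\emptyset$ is part of it. Let $T$ be admissible,
$\fa\in I_T(K)$ and $x\in\fF(G)$. Then $S_\alpha$ does not meet $T$, so $\alpha_T$ exists. Since
$K_T^\times$ and $I_T(K)$ are torsion-free, \eqref{eq:m} shows that $\alpha_T$ is an anti-unit
generating $\fa^{xu\eta_T}$. This proves the claim, because $xu$ runs over $\fF(G)$.

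For the converse we use two facts about an admissible $T$.
\begin{itemize}
\item[(a)] \emph{An element of $U_T(K)$ is determined by the ideal it generates.} Indeed, a unit
which is an anti-unit is a root of unity by Kronecker's theorem, and $K_T^\times$ is torsion-free.
\item[(b)] \emph{If $(\gamma)$ is prime to $T$ and $z\in\fF(G)$, then
$\gamma^{z\delta_T}\in K_T^\times$.} Indeed, let $\fP$ be any prime above $T$. The Cayley--Hamilton
theorem in each simple component gives $\nr(d_\fP)\in d_\fP\Lambda'$. Hence
$z\delta_T\in d_\fP R[G]$, and \eqref{eq:frob} applies.
\end{itemize}
Assume the annihilation statements, and let $\fa$ and $x$ be given. The statement for the empty set
gives an anti-unit $\alpha$ generating $\fa^{x\eta_\emptyset}$. Let $T$ be admissible and disjoint
from $S_\alpha$, and let $\fb$ be the prime-to-$T$ part of $\fa$. Taking prime-to-$T$ parts commutes
with $G$, so $\fb^{x\eta_\emptyset}=(\alpha)$. The statement for $T$ gives $\alpha_T\in U_T(K)$
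generating $\fb^{xu\eta_T}$. Both sides of \eqref{eq:stark} generate
$\fb^{zx\delta_T\eta_\emptyset}$, and both lie in $U_T(K)$, the left side by (b). They are
therefore equal by (a). Finally, \eqref{eq:m} shows that $\alpha_T$ is an $S_\alpha$-unit.
\end{proof}

\begin{rem}\label{rem:p}
For $R=\Z_p$ the ideal $\fa$ is usually restricted to ordinary ideals whose class has $p$-power
order. Those prime to $T$ generate $I_T(K)$ over $\Z_p$, so the proof shows that the restricted
conjecture is equivalent to ours.
\end{rem}

\begin{rem}\label{rem:classical}
If $G$ is abelian and $S$ includes the ramified places, the classical conjectures imply the weak
ones. For Brumer's conjecture this holds because $\delta_T$ kills $\mu(K)$. For the Brumer--Stark
conjecture we recall the argument of \cite[Ch.~IV, Proposition 1.2]{Ta}. Let $\fa$ be an ordinary
ideal, with class of $p$-power order if $R=\Z_p$. The conjecture, or its $p$-part \cite{GRT}, gives
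an anti-unit $\beta$ generating $\fa^{\eta_\emptyset}$ such that $\gamma=\beta^{1/\omega_R}$ is
abelian over $k$. If $\fa$ is prime to an admissible $T$, lift $\delta_T$ to
$\delta\in\Z[\Gal(K(\gamma)/k)]$ by choosing Frobenius elements there. Then $\gamma^\delta$ is
fixed by $\Gal(K(\gamma)/K)$, since $\delta_T$ kills $\mu(K)$, and it lies in $K_T^\times$ by
\eqref{eq:frob}. Its $\omega_R$-th power is $\beta^{\delta_T}$, so it is an anti-unit generating
$\fa^{u\eta_T}$. Thus $\eta_T$ kills $C_T(K)$ for $T$ admissible or empty, and
Proposition \ref{prop:ann} applies.
\end{rem}

\section{Statement and proof of the main theorems}\label{sec:main}
Let $G$ be monomial. For each odd $\chi\in\Irr G$ choose a subgroup $H$ and one linear character
$\phi$ of $H$ inducing $\chi$. Put $k_\chi:=K^H$ and $K_\chi:=K^{\ker\phi}$, and let $\phi'$ be the
faithful character of $\Gal(K_\chi/k_\chi)$ given by $\phi$. Since $j$ is central and
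$\chi(j)=-\chi(1)$, we have $j\in H$ and $\phi(j)=-1$. Hence
\begin{equation}\label{eq:list}
 \mathbb{K}:=\{K_\chi/k_\chi\mid\chi\in\Irr G\text{ odd}\}
\end{equation}
consists of cyclic CM-extensions. The choices are arbitrary, so $\mathbb{K}$ can be taken inside
the list of \cite[\S4]{No}. Let $S_\chi$ consist of the infinite places of $k_\chi$ and the primes
ramified in $K_\chi$. By Remark \ref{rem:classical}, the following statements contain
Theorems \ref{thm:B0} and \ref{thm:BS0}. In both, $R$ is $\Z$ or any $\Z_p$, and $S$ is any finite
set of places of $k$ including the infinite ones.

\begin{thm}\label{thm:B}
If $B_w(K_\chi/k_\chi,S_\chi)$ holds over $R$ for every odd $\chi$, then $B_w(K/k,S)$ holds over
$R$.
\end{thm}

\begin{thm}\label{thm:BS}
If $BS_w(K_\chi/k_\chi,S_\chi)$ holds over $R$ for every odd $\chi$, then $BS_w(K/k,S)$ holds over
$R$.
\end{thm}

Let $T$ be admissible or empty and let $\chi$ be odd. The set $T'$ of primes of $k_\chi$ above $T$
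is then admissible or empty for $K_\chi/k_\chi$ and $S_\chi$, because its primes are unramified and
$(K_\chi)^\times_{T'}\subset K_T^\times$. Write $\theta'$, $\delta'$ and $\eta'$ for the elements
$\theta_{S_\chi}$, $\delta_{T'}$ and $\eta_{T'}$ of this extension. By \S\ref{sec:stick}, $\eta'$
has coefficients in $\Z$.

\begin{lem}\label{lem:values}
We have $\eta_T(\chi)=c\,\eta'(\phi')$ for some $c\in\cO$. Consequently
$\eta_T\in\zeta(\Lambda')$.
\end{lem}
\begin{proof}
By the invariance of Euler factors under induction and inflation, the factor of
$L(s,\overline\chi)$ at $\fp$ is the product of the factors of $L(s,\overline{\phi'})$ at the primes
above $\fp$. Evaluating their inverses at $s=-1$, for $\fp\in T$, gives
$\delta_T(\chi)=\delta'(\phi')$. As $\phi'$ is faithful, its Euler factors at the primes in
$S_\chi$ are $1$. Therefore $\theta'(\phi')=L(0,\overline{\phi'})=L(0,\overline\chi)$, and
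\[
 \theta_S(\chi)=\theta'(\phi')\prod_{\fp\in S\text{ finite}}
 \det\bigl(1-\Fr_\fP\mid V_{\overline\chi}^{I_\fP}\bigr),
\]
where $I_\fP$ is the inertia group. The product lies in $\cO$, since the eigenvalues of $\Fr_\fP$
are $|G|$-th roots of unity. Also $\omega(\chi)=|\mu(K)|^{\chi(1)}$ is a multiple of
$|\mu(K_\chi)|$. This proves the first assertion for both kinds of $T$. The second follows, because
$\eta'(\phi')\in\cO$ and $\eta_T$ vanishes at the characters that are not odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $T$ be admissible. By Lemmas \ref{lem:values} and \ref{lem:gen}, it suffices to show that
$x\eta_T$ kills $Cl(K)$ when $x=[a,\chi]$ with $a\in\fD^{-1}$. We may assume that $\chi$ is odd,
since otherwise $x\eta_T=0$. With $c$ as in Lemma \ref{lem:values}, put
\[
 y:=[a\,\eta_T(\chi),\phi']=[ac,\phi']\,\eta'\ \in\ \fF(\Gal(K_\chi/k_\chi))\,\eta',
\]
where we have used \eqref{eq:scalar} and Lemma \ref{lem:gen}. By \eqref{eq:scalar} and
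Lemma \ref{lem:ind},
\[
 x\eta_T=[a\,\eta_T(\chi),\chi]=\sum_{t\in G/H}t\,y\,\Norm_{\ker\phi}\,t^{-1}.
\]
For a fractional ideal $\fa$ of $K$ this says that
\begin{equation}\label{eq:key}
 \fa^{x\eta_T}=\prod_{t\in G/H}t\bigl(\fb_t^{\,y}\,\cO_K\bigr),
 \qquad\text{where }\fb_t:=N_{K/K_\chi}(t^{-1}\fa).
\end{equation}
By hypothesis each $\fb_t^{\,y}$ has a generator $\beta_t\in K_\chi^\times$. Hence
$\prod_t t(\beta_t)$ generates $\fa^{x\eta_T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Proposition \ref{prop:ann} applies to $K/k$ by Lemma \ref{lem:values}, and to $K_\chi/k_\chi$ by
\S\ref{sec:stick}. Let $T$ be admissible or empty, let $\fa\in I_T(K)$, and take $x=[a,\chi]$ and
$y$ as above. Formula \eqref{eq:key} holds unchanged, and $\fb_t\in I_{T'}(K_\chi)$. By hypothesis
and the proposition, we can choose $\beta_t$ in $U_{T'}(K_\chi)$. This group is contained in the
$G$-stable group $U_T(K)$, so $\prod_t t(\beta_t)\in U_T(K)$. Thus $\fF(G)\eta_T$ kills $C_T(K)$,
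and the proposition gives $BS_w(K/k,S)$.
\end{proof}

\section{An application and an example}
\subsection{CM-extensions with arbitrary monomial group}
The hypotheses of Theorems \ref{thm:B} and \ref{thm:BS} are now known to hold. We record the
immediate consequence, which includes the assertions about the weak conjectures in
\cite[Theorems 1.7--1.9]{No}. This is our only use of \cite{DKSW}.

\begin{thm}
If $G$ is monomial, then $B_w(K/k,S)$ and $BS_w(K/k,S)$ hold over $\Z$ and over every $\Z_p$, for
every finite set $S$ including the infinite places.
\end{thm}
\begin{proof}
By Theorems \ref{thm:B} and \ref{thm:BS} we may assume that $G$ is abelian and that $S$ includes the
ramified places. It suffices to show, for $R=\Z$, that $\eta_T$ kills $C_T(K)$ and hence its
quotient $Cl(K)$.

Let $T$ be admissible. By \cite[Theorem 1.1]{DKSW}, the ideal $\fP^{\eta_T}$ has a generator in
$U_T(K)$ whenever $\fP$ lies above a completely split prime outside $S\cup T$. Every ideal in
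$I_T(K)$ is of the form $\fP\cdot(\gamma)$ with such a $\fP$ and with $\gamma\in K_T^\times$, by
Chebotarev's theorem. Moreover $\gamma^{\eta_T}\in U_T(K)$, because $(1+j)\eta_T=0$. So $\eta_T$
kills $C_T(K)$.

The case $T=\emptyset$ follows, since for a given ideal $\fa$ the integer $|\mu(K)|$ is a
$\Z[G]$-linear combination of elements $\delta_T$ with $T$ admissible and prime to $\fa$
\cite[Ch.~IV, Lemme 1.1]{Ta}.
\end{proof}

\subsection{CM-extensions with group $\Z/2\Z\times\mathfrak{S}_4$}\label{sec:S4}
The monomial group $G=\langle j\rangle\times\mathfrak{S}_4$ shows why the conjugates of $H$ are
needed in Lemma \ref{lem:ind}. Let $\chi$ be the odd character whose restriction to
$\mathfrak{S}_4$ is the standard character of degree $3$. If $\chi$ is induced from a linear
character of $H$, then $H$ has index $3$ and contains $j$. So $H=\langle j\rangle\times D$ for a
Sylow $2$-subgroup $D$ of $\mathfrak{S}_4$. Now $\chi$ takes the value $1$ on all six
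transpositions, whereas $D$ contains only two of them. Thus $e_\chi$ is not supported on $H$, and it
is not a sum of idempotents of $\overline{\Q}[H]$, contrary to Lemma 2.1 in the arXiv version of
\cite{No}. Lemma \ref{lem:ind} writes $[a,\chi]$ as a sum of three terms, one supported on each
conjugate of $H$.

\end{document}
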